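# Beyond the redshift: closed-form gravitational signatures of scalar clouds in extreme-mass-ratio inspirals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scalar cloud changes the gravitational-wave flux of an extreme-mass-ratio inspiral. For light fields, numerical studies find this change to be close to a redshift, which only rescales the inferred masses. We derive the part that remains. At first order in the cloud mass, the coupled polar problem reduces to one wave equation in a refractive medium. We solve it in closed form for the spherical and dipolar clouds, at leading post-Newtonian order and for any ratio of cloud size to wavelength. For extended clouds, the resulting correction to the chirp rate exceeds the quadrupole-formula estimate by factors $173/80$ and $7/4$, respectively. In the spherical cloud, the non-degenerate polar flux exceeds scalar radiation to infinity when $\mu<3.40\,\Omega$, with $\mu$ the field mass and $\Omega$ the orbital frequency. In the dipolar cloud, frame dragging already breaks the degeneracy at order $(M\mu)^5$, whereas scalar radiation starts at $(M\mu)^8$. Through order $(M\mu)^5$, we obtain the fluxes and phases from vacuum ones for any spin and orbit, with no post-Newtonian expansion.

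***Introduction.*** An extreme-mass-ratio inspiral (EMRI) completes some $10^5$ orbits in the band of a space-based detector, so weak perturbations can leave a measurable trace in its gravitational-wave (GW) phase. Clouds of ultralight scalars, which can grow around a spinning primary by superradiance [1], are one such perturbation. The scalar radiation excited by the secondary has been computed in Newtonian gravity [2] and in black hole perturbation theory [3,4].

The gravity of the cloud also alters the orbit and the GW flux. For a spherical cloud, Brito and Shah computed the axial correction [3]. Keijzer, Maenaut, Inchauspé and Hertog then integrated the coupled polar equations numerically [5]. At a separation of $10M$, they found that the polar term is the largest dissipative correction for $M\mu\lesssim0.12$, and that it approaches a redshift for lighter fields. They left open whether a dipolar cloud breaks the redshift degeneracy. Li *et al.* have since computed the corrections numerically for a dipolar cloud around a Kerr black hole, for circular orbits at $M\mu=0.3$ [6]. Conservative effects were studied further in Ref. [7].

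A similar redshift appears in dark matter halos [8], where Fier *et al.* showed that it is absorbed by rescaling both masses [9]. Information about the environment therefore lies in the residual. For odd-parity waves leaving a galaxy of mass $M_g$ and radius $R$, Price and Pullin found a residual of order $M_g/(\sigma^2R^3)$ at frequency $\sigma$ [10]. We know of no analytic result for the polar residual, which carries the dominant radiation. Analytic phasing estimates usually combine the Newtonian pull of the environment with the vacuum quadrupole formula [11].

Here we compute the polar residual in closed form, and show that those estimates miss a term of the same order as the one they keep. We also find that the dipolar cloud breaks the degeneracy through its angular momentum before it does so through its quadrupole. The calculation is a matched asymptotic expansion: all coefficients are derived, and the orders of the remainders follow from power counting.

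***Framework.*** We set $G=c=1$. A secondary of mass $m_p=qM$ orbits a black hole of mass $M$, inside a cloud of a complex scalar with total mass $M_c$. Unless stated otherwise, the orbit is circular and equatorial, with radius $r_p$ and observed frequency $\Omega>0$. The dominant GW frequency is $\sigma=2\Omega$. We define

$$
\alpha=M\mu,\quad a=\frac{M}{\alpha^2},\quad \eta=\frac{M_c}{M},\quad v^2=\frac{M}{r_p},\quad x=\frac{r_p}{a},\quad s=\sigma a=\frac{2\alpha}{x^{3/2}} .
\tag{1}
$$

We work at leading order in $q$, to first order in $\eta$, and with $\alpha\ll1$. As in Refs. [3,5], the cloud is held stationary. We omit absorption of the scalar by either body and stay away from resonances. An orbit deep inside the cloud has $x\ll1$, but $s$ can take any value. For the fiducial system of Ref. [5], $s\approx10$, so the cloud lies mostly in the wave zone.

Let $\Phi=\Phi_0(r)+\Phi_2(r)P_2(\cos\theta)$ be the Newtonian potential of the cloud, $\rho$ its density and $\mathbf j$ its mass current. For $r\ll a$, the linearised field of the cloud is

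$$
\Phi=\Phi(0)+\Big(\tfrac{2\pi}{3}\rho_0-\mathcal E P_2\Big)r^2+O(r^3),\qquad
g_{t\varphi}\simeq-\omega_c\,r^2\sin^2\theta,\qquad
\omega_c=2\!\int\!\frac{(\mathbf r\times\mathbf j)_3}{r^3}\,d^3r .
\tag{2}
$$

Here $\rho_0$ is the central density and $\mathcal E$ the tidal field in the orbital plane. We write $\Phi_\perp=\partial_1^2\Phi(0)=4\pi\rho_0/3+\mathcal E$. For the two states of interest:

| State | $\rho$ | $\Phi(0)$ | $\pi\rho_0$ | $\mathcal E$ | $\omega_c$ |
|---|---|---|---|---|---|
| spherical (100) | $\dfrac{M_c\,e^{-2r/a}}{\pi a^3}$ | $-\eta\alpha^2$ | $\dfrac{M_c}{a^3}$ | $0$ | $0$ |
| dipolar (211) | $\dfrac{M_c\,r^2e^{-r/a}\sin^2\theta}{64\pi a^5}$ | $-\dfrac{\eta\alpha^2}{4}$ | $0$ | $-\dfrac{M_c}{120a^3}$ | $\pm\dfrac{\eta\alpha^5}{12M}$ |

The upper sign refers to an orbit corotating with the cloud. For $\omega_c$ we used $(\mathbf r\times\mathbf j)_3=\pm\rho/\mu$ and $\langle r^{-3}\rangle=1/(24a^3)$. The full gravitomagnetic potential has been used to study orbital dynamics in Ref. [12].

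Let $\gamma\simeq1+\Phi(0)$ be the central redshift factor of the cloud, including its corrections in $\alpha$. The transformation

$$
\tau=\gamma t,\qquad \hat\varphi=\varphi-\omega_ct ,
\tag{3}
$$

together with a constant rescaling of lengths, removes the field of the cloud near the centre, up to curvature of order $M_c/a^3$. The quantities $M$, $m_p$ and $r_p$ are measured in this local frame, where the orbital frequency is $\hat\Omega=(\Omega-\omega_c)/\gamma$.

***Perturbation equations.*** Take $v\ll1$ and $x\ll1$. The wave then oscillates much faster than the bound scalars orbit, and the cloud responds as dust initially at rest. Appendix A shows that this gives the residual with relative error

$$
\varepsilon=O(v^2,\ \alpha,\ x^{3/4}).
\tag{4}
$$

At nonzero frequency we can choose the gauge $\delta g_{t\mu}=0$. Using a parametrisation of the type introduced by Kol and Smolkin [13], we write

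$$
ds^2=-e^{2\Phi}dt^2+e^{-2\Phi}\,\mathsf g_{ij}\,dr^idr^j,\qquad \mathsf g_{ij}=\delta_{ij}+h_{ij}.
\tag{5}
$$

Up to a total derivative, the Einstein–Hilbert Lagrangian is

$$
16\pi\mathcal L=\sqrt{\mathsf g}\,\Big[R(\mathsf g)-2\,\mathsf g^{ij}\partial_i\Phi\,\partial_j\Phi+\tfrac14e^{-4\Phi}\big(\mathsf g^{ik}\mathsf g^{jl}-\mathsf g^{ij}\mathsf g^{kl}\big)\dot h_{ij}\dot h_{kl}\Big].
\tag{6}
$$

The gradient term is $O(\eta^2)$. In this gauge the wave leaves the dust at rest, and the action of dust at rest does not depend on $h_{ij}$. The cloud thus enters only through the kinetic term. With a source action $\frac12\int S_{ij}h_{ij}\,dt\,d^3r$ and time dependence $e^{-i\sigma t}$, we obtain

$$
2G^{(3)}_{ij}[h]-\sigma^2(1-4\Phi)\,(h_{ij}-\delta_{ij}h_{kk})=16\pi S_{ij},
\tag{7}
$$

where $G^{(3)}_{ij}$ is the linearised Einstein tensor of flat three-space. For $\sigma\neq0$, the remaining Einstein equations follow from the Bianchi identity. Equation (7) describes a medium of refractive index $1-2\Phi$. It covers both parities, includes the matter response, and does not require spherical symmetry.

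The binary couples to the tidal field in its own frame through $-\frac12\int Q_{ij}R_{\hat0\hat\imath\hat0\hat\jmath}\,d\tau$ [14]. Its oscillating quadrupole is $\mathrm{Re}\,(Q\,e_{ij}e^{-i\sigma t})$, with $e_{ij}=m_im_j$, $\mathbf m=(1,i,0)/\sqrt2$ and $Q=m_pr_p^2$. Since $\nabla\Phi(0)=0$, the centre remains a geodesic, and the frame $e^{\Phi}(\delta_{ij}-h_{ij}/2)\partial_j$ is parallel transported along it. In this frame,

$$
\delta R_{\hat0\hat\imath\hat0\hat\jmath}=\frac{\sigma^2}{2\gamma^2}h_{ij}-h_{k(i}\partial_{j)}\partial_k\Phi ,
\qquad\text{so}\qquad
S_{ij}=-\frac{\sigma^2}{2\gamma}\Big(1-\frac{2\Phi_\perp}{\sigma^2}\Big)Q\,e_{ij}\,\delta^3(\mathbf r).
\tag{8}
$$

***Analytic procedure.*** For $\Phi=0$, the outgoing Green function of Eq. (7) is $16\pi\,\Pi g$, with

$$
g=\frac{e^{i\sigma r}}{4\pi r},\qquad \Pi_{ij,kl}=\mathcal P_{ik}\mathcal P_{jl}-\tfrac12\mathcal P_{ij}\mathcal P_{kl},\qquad \mathcal P_{ij}=\delta_{ij}+\frac{\partial_i\partial_j}{\sigma^2}.
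\tag{9}
$$

This is the Lorenz-gauge solution transformed to $h_{t\mu}=0$. Let $H=\Pi g\,e$ and $\bar H=\Pi g\,e^*$. At the origin, $\mathrm{Im}\,(e^*_{ij}H_{ij})=\sigma/(10\pi)$.

The medium is static and lossless. The flux at infinity therefore equals the work done by the source, $\dot E=\frac{\sigma}{4}\,\mathrm{Im}\int S^*_{ij}h_{ij}\,d^3r$. One Born iteration of Eq. (7) gives

$$
\dot E=\frac{(\sigma/\gamma)^6Q^2}{10}\;\gamma^4\Big(1-\frac{4\Phi_\perp}{\sigma^2}+\mathcal K\Big),\qquad
\mathcal K=-40\pi\sigma\;\mathrm{Im}\!\int\Phi\,\bar H_{ij}H_{ij}\,d^3r .
\tag{10}
$$

The imaginary part pairs the distribution $\mathrm{Re}\,\Pi g$ with the smooth function $\mathrm{Im}\,\Pi g$, so $\mathcal K$ is finite and unambiguous. We evaluate it in Appendix B, including the terms supported at the origin. Frame dragging is restored through Eq. (3).

***Flux contributions.*** Our main result is

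$$
\dot E=\Omega\dot L,\qquad \dot L=\gamma\,\frac{32}{5}\,m_p^2\,r_p^4\,\hat\Omega^5\,(1+\Delta),
\tag{11}
$$

$$
\Delta=-\frac1{\sigma^2}\Big(\frac{16\pi}{5}\rho_0+\frac{12}{7}\mathcal E\Big)-4\!\int_0^\infty\!\Phi_0'\,U(\sigma r)\,dr-\frac{8\sigma}{7}\!\int_0^\infty\!\Phi_2\,V(\sigma r)\,dr .
\tag{12}
$$

The kernels do not depend on the profile of the cloud:

$$
\begin{aligned}
U(z)&=\tfrac12\cos2z+4\int_0^1(1-3t^2+3t^4-2t^6)\cos(2zt)\,dt,\\
V(z)&=\sin2z-\frac{108}{35}\frac{\cos2z}{z}+\int_0^1\Big(-16t+24t^3-\tfrac{168}{5}t^5+\tfrac{80}{7}t^7\Big)\sin(2zt)\,dt .
\end{aligned}
\tag{13}
$$

For scalar clouds the integrals are elementary (Appendix C). Define

$$
D=\frac1{1+b^2},\qquad Z=1-b\,\mathrm{arccot}\,b,\qquad R_0=\frac{\arctan b}{b},\qquad R_{n+1}=\frac1{b^2}\Big(\frac1{2n+1}-R_n\Big).
\tag{14}
$$

Then

$$
\Delta_{100}=\eta\alpha^2\Big(T_{100}-\frac{16}{5s^2}\Big),\qquad \Delta_{211}=\eta\alpha^2\Big(T_{211}+\frac1{70s^2}\Big),
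\tag{15}
$$

$$
\begin{aligned}
T_{100}&=-4Z+2D-24R_1+32R_2-24R_3, && b=s,\\
T_{211}&=-2Z+\tfrac{13}{7}D-\tfrac56D^2+\tfrac{10}{21}D^3+12R_2-\tfrac{172}{7}R_3, && b=2s .
\end{aligned}
\tag{16}
$$

Since $\eta\alpha^2/s^2=\eta x^3/4$, the residual is of order $\eta x^3$ for all $s$, with error $O(\eta x^3\varepsilon)$. It has three main features.

(i) For $s\ll1$, the first term of Eq. (12) dominates. It comes from the Newtonian quadrupole induced in the cloud. Both functions $T$ also contain a term $2\pi s$, which is the usual tail of a mass $M_c$.

(ii) For $s\gg1$, only the centre of the cloud contributes to the oscillatory integrals. Equation (13) gives the Abel-summed moments $\int_0^\infty zU\,dz=131/40$ and $\int_0^\infty z^2V\,dz=-29/4$. Inserting Eq. (2), we find

$$
\Delta\to-\frac1{\sigma^2}\Big(\frac{62\pi}{3}\rho_0+10\,\mathcal E\Big).
\tag{17}
$$

Thus $\Delta_{100}\to-\frac{31}{6}\eta x^3$ and $\Delta_{211}\to\frac1{48}\eta x^3$, as also follows from Eq. (16). The curvature that perturbs the orbit by $\Phi_\perp/\Omega^2$ perturbs the wave, over one wavelength, by a comparable amount. Appendix F checks both coefficients by other methods.

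(iii) For the spherical cloud, we can lift the restriction $x\ll1$. When $x\gtrsim1$ we have $s=O(\alpha)$, and the quadrupole formula applies to the binary and cloud together. Kepler's law multiplies the flux by $1+3\eta\,\mathfrak m$, where $\mathfrak m=1-e^{-2x}(1+2x+2x^2)$ is the enclosed fraction of the cloud. The induced quadrupole is $\eta\chi(x)Q$, with $\chi$ obtained from the Schrödinger equation in Appendix D. For $\alpha^{2/3}\ll x\ll1$ both descriptions apply and agree, because $2\chi\to-\frac45x^3$. Matching them gives the correction at fixed $r_p$:

$$
\frac{\dot E-\dot E_{\rm vac}}{\dot E_{\rm vac}}=\gamma^2-1+\eta\Big[3\,\mathfrak m(x)+2\,\mathrm{Re}\,\chi(x)+\alpha^2T_{100}(s)\Big].
\tag{18}
$$

This is the leading-order solution of the polar problem of Ref. [5] at all separations $r_p\gg M$. It connects the two limits seen there: the redshift $-2\eta\alpha^2$ and the mass shift $3\eta$.

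***Scalar mass scaling.*** To compare the dissipative channels of the spherical cloud, we divide out $\gamma^2$ and work at fixed local frequency. The force balance $\hat\Omega^2=M/r_p^3+\Phi_\perp$ gives $\delta r_p/r_p=\Phi_\perp/(3\Omega^2)$. The fractional polar correction is therefore

$$
\delta_{\rm pol}=\frac{4\Phi_\perp}{3\Omega^2}+\Delta_{100}\ \to\ \eta x^3\times
\begin{cases}+44/45, & s\ll1,\\ -61/18, & s\gg1.\end{cases}
\tag{19}
$$

The vacuum quadrupole formula gives the coefficient $+16/9$, which has the wrong sign for an extended cloud. Residuals in the axial and higher polar modes are smaller by $v^2$.

Relative to the GW flux, the power lost through scalar radiation to infinity is (Appendix E)

$$
\delta_{\rm scal}=\frac{\eta x^3}{12}\Big[\Big(1+\frac\mu\Omega\Big)^{5/2}+\Big(1-\frac\mu\Omega\Big)^{5/2}\,\Theta(\Omega-\mu)\Big].
\tag{20}
$$

At fixed $r_p$, both corrections scale as $\alpha^6$ for light fields. The parametric dominance of the $\alpha^2$ polar term in Ref. [5] is thus due to the redshift.

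A finite dominance survives. As $v\to0$ at fixed $\mu/\Omega$, we have $s\to\infty$ and $x\to0$. The condition $|\delta_{\rm pol}|>\delta_{\rm scal}$ then becomes

$$
\frac{\mu}{\Omega}<\Big(\frac{122}{3}\Big)^{2/5}-1,\qquad\text{that is,}\qquad M\mu<3.40\,\Big(\frac{M}{r_p}\Big)^{3/2}.
\tag{21}
$$

Unlike the threshold $M\mu\approx0.12$ of Ref. [5], this compares only effects that a change of the masses cannot absorb.

***Flux redshift and frame dragging.*** We now drop the post-Newtonian expansion. Fix the spin of the primary and any bound orbit, possibly eccentric, inclined and in the strong field, and let $\alpha\to0$. A buffer zone $1/\sigma\ll r\ll a$ then opens for each radiated frequency $\sigma$.

In the frame (3), the cloud acts on the inner region in three ways:

- It imposes an external curvature $O(M_c/a^3)=O(\eta\alpha^6/M^2)$.
- It supplies a local stress-energy of at most the same order.
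- It reflects outgoing waves. The Born amplitude integrates $\Phi-\Phi(0)=O(M_cr^2/a^3)$ against a product of waves oscillating as $e^{2i\sigma r}$. The profile is smooth for $r>0$, so integration by parts leaves only the region $r\lesssim1/\sigma$, which gives $O(M_c/\sigma^2a^3)$.

All three are of relative order $\eta\alpha^6$. Below that order, the inner solution is a vacuum EMRI with outgoing boundary conditions, written in the coordinates $(\tau,\hat\varphi)$. A harmonic $e^{-i\hat\sigma\tau+im\hat\varphi}$ reaches infinity with frequency

$$
\sigma=\gamma\hat\sigma+m\,\omega_c .
\tag{22}
$$

The Killing vectors obey $\partial_t=\gamma\partial_\tau-\omega_c\partial_{\hat\varphi}$ and $\partial_\varphi=\partial_{\hat\varphi}$, and their fluxes are conserved through the stationary, axisymmetric cloud. Hence

$$
\dot E=\gamma^2\dot E_{\rm vac}+\gamma\,\omega_c\dot L_{\rm vac},\qquad \dot L=\gamma\dot L_{\rm vac},
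\tag{23}
$$

with relative error $O(\eta\alpha^6)$. The vacuum fluxes are those of the same local orbit. Propagation through the cloud also lenses and delays the signal, but those effects do not grow as $1/q$.

For $\omega_c=0$, Eq. (23) derives the polar redshift observed in Ref. [5]. Vacuum gravity is scale invariant, so replacing $t$ by $\gamma t$ is the same as replacing $(M,m_p)$ by $(M,m_p)/\gamma$, as for halos [9]. The leading polar and conservative dephasings of Ref. [5] are therefore two parts of one mass rescaling.

For the dipolar cloud, each harmonic acquires the extra phase $m\omega_ct$. No choice of masses reproduces it, because it changes the chirp rate at a negative post-Newtonian order, as shown below. Scalar radiation enters much later. Near the primary $|\phi|^2\sim M_cr^2/(\mu^2a^5)=\eta\alpha^8(r/M)^2$, and the scalar flux is quadratic in this field. At fixed orbit, the hierarchy for the dipolar cloud is

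$$
\text{redshift}\sim\alpha^2,\qquad \text{frame dragging}\sim\alpha^5,\qquad \text{tide}\sim\alpha^6,\qquad \text{scalar radiation}=O(\alpha^8).
\tag{24}
$$

***Dephasing.*** We return to circular orbits. Equation (10) was computed as the work done by the binary, so Eq. (11) also gives the radiation-reaction torque on the orbit.

The shift $\delta r_p$ multiplies this torque by $1+\frac43\Phi_\perp/\Omega^2$. It also gives $L\propto\hat\Omega^{-1/3}(1+\frac23\Phi_\perp/\hat\Omega^2)$, which multiplies $dL/d\hat\Omega$ by $1+\frac{14}{3}\Phi_\perp/\Omega^2$. Therefore

$$
\dot\Omega=\dot\Omega_{\rm vac}\Big(\Omega-\omega_c;\frac M\gamma,\frac{m_p}\gamma\Big)\Big[1-\frac{10\,\Phi_\perp}{3\Omega^2}+\Delta+\delta_{\rm scal}\Big].
\tag{25}
$$

Now take $s\gg1$, use $\dot\Omega_{\rm vac}\propto\Omega^{11/3}$, and compare with a vacuum binary that has the redshifted masses. The gravitational part of the correction is

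$$
\frac{\delta\dot\Omega}{\dot\Omega}=-\frac{11\,\omega_c}{3\,\Omega}-\frac{173\pi\rho_0}{18\,\Omega^2}-\frac{35\,\mathcal E}{6\,\Omega^2}
=\eta\times\begin{cases}-\dfrac{173}{18}\dfrac{\alpha^6}{v^6}, & (100),\\[3mm] \mp\dfrac{11}{36}\dfrac{\alpha^5}{v^3}+\dfrac{7}{144}\dfrac{\alpha^6}{v^6}, & (211).\end{cases}
\tag{26}
$$

We draw three conclusions.

(i) Omitting $\Delta$ gives $80/18$ and $20/6$ in place of $173/18$ and $35/6$. The quadrupole formula thus underestimates the density term by a factor $173/80$ and the tidal term by $7/4$.

(ii) The terms enter at $-1.5$ and $-3$ post-Newtonian order, where vacuum templates have none.

(iii) Frame dragging exceeds the tide for $\mu<\frac{44}{7}\Omega$, and its sign distinguishes corotating from counter-rotating orbits. For $M=10^6M_\odot$ and $\eta=\alpha=0.1$, the phase $2\omega_ct$ grows by about one radian per year, before any refitting of parameters.

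***Discussion.*** We have separated the gravitational signature of a scalar cloud into a mass rescaling, a rotation of the local inertial frame, and a residual known in closed form. The first two can be applied directly to vacuum templates for generic Kerr orbits. The third depends on the scalar only through its density, so Eq. (12) also applies to other cored, pressureless environments that respond as free particles at the GW frequency.

The results have definite limits. The $O(\alpha^6)$ coefficients are leading order in $v$, and their strong-field values still require numerical work. Corrections in $\alpha$ can also be sizeable. At $M\mu=0.08$, $\eta=0.1$ and $r_p=10M$, our fractional frequency shift is $-6.2\times10^{-4}$, while the matched initial radius quoted in Ref. [5] implies $-6.8\times10^{-4}$. We therefore make no quantitative claim at $M\mu\approx0.2$–$0.3$, and we have not compared the residual with numerical flux data. Finally, a real spherical cloud is absorbed by the primary at a rate that is also $O(\alpha^6)$. This must be added before that state is used as more than a proxy.

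Equations (15), (18) and (23) give benchmarks for the codes of Refs. [5,6] at small $M\mu$, where the residual is a small fraction of the computed correction. Whether the frame-dragging term is measurable is a question for a parameter-estimation study.

## Appendices

### A. The cloud as dust

By reciprocity, it suffices to ask how the cloud changes the tidal field that an incident wave of amplitude $h$ exerts on the orbit. Beyond the redshift, dust changes it by $O(\rho_*h)$, where $\rho_*=M_c/a^3\sim\mu^2\phi_*^2$. We compare the omitted effects with this.

*Scalar response.* A uniform condensate $\phi\propto e^{-i\mu t}$ has no pressure and is not perturbed by a transverse-traceless wave, so it behaves exactly as dust. A perturbation $\delta\phi$ is sourced only by gradients of the profile, through $h_{ij}\partial_i\partial_j\phi$, and by the $O(hM/r)$ distortion of the primary's field. The latter multiplies $\mu^2\phi$ or $\mu\sigma\phi$.

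Since $\mu^2M=1/a$, the gradient and $\mu^2$ sources are both $O(h\phi_*/ar)$. The sidebands at $\mu\pm\sigma$ have wavenumbers $k_\pm^2\simeq\sigma^2\pm2\mu\sigma$. Away from the threshold $\sigma=2\mu$, which we exclude, both have magnitude of order $k\equiv k_+$. Inverting $\nabla^2+k_\pm^2$ gives $\delta\phi=O(h\phi_*/ka)$ for $r\lesssim1/k$, decaying beyond. Its stress-energy, and hence its tidal field, has relative size

$$
\frac{1+\sigma/\mu}{ka}=O(x^{3/4},\alpha).
$$

The $\mu\sigma$ source similarly gives $kM=v^2kr_p\lesssim v^2$. Appendix D confirms the exponent $3/4$ explicitly.

*Currents and stresses.* Velocities in the cloud are $O(\alpha)$ and its stresses are $O(\alpha^2\rho_*)$. Their fields are smaller than $\Phi$ by at least a factor $\alpha$. At large $s$, the constant and rigidly rotating parts could nevertheless compete with the residual, but these are removed exactly by passing to the local frame.

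*The binary.* Higher multipoles, relativistic corrections to the coupling (8), and scattering by the primary are of relative order $v^2$ or smaller. They multiply only the residual, since the factors of $\gamma$ follow from a change of coordinates. Together, these estimates give Eq. (4).

### B. Evaluation of the kernels

Let $\mathbf z=\sigma\mathbf r$, $u=e^{iz}/z$ and $u_n=(z^{-1}\partial_z)^nu$. For $r>0$, Eq. (9) gives

$$
\frac{4\pi}{\sigma}H_{ij}=(u+2u_1+u_2)e_{ij}+2(u_2+u_3)z_{(i}e_{j)k}z_k+\tfrac12\big[(u_3-u_2)\delta_{ij}+u_4z_iz_j\big]e_{kl}z_kz_l .
$$

Split $e$ into parts of helicity $|\lambda|=2,1,0$ about the radial direction. The right-hand side multiplies them by $e^{iz}z^{-5}(p_2,-2p_1,6p_0)$, where $w=-iz$ and

$$
p_2=w^4+2w^3+3w^2+3w+3,\qquad p_1=w^3+3w^2+6w+6,\qquad p_0=w^2+3w+3 .
$$

With $c=\cos\theta$, the squared norms of the three parts are

$$
\tfrac18(1+6c^2+c^4),\qquad \tfrac12(1-c^4),\qquad \tfrac38(1-c^2)^2 .
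$$

Their angular averages are $(2,2,1)/5$, and their averages against $P_2$ are $(4,-2,-2)/35$. The region $r>0$ therefore contributes

$$
\mathcal K_>=-\int_0^\infty dz\;\mathrm{Im}\Big[\frac{e^{2iz}}{z^8}\Big(4\,\Phi_0\Sigma_0+\frac87\,\Phi_2\Sigma_2\Big)\Big],
\tag{B1}
$$

where $\Sigma_0=p_2^2+4p_1^2+18p_0^2$ and $\Sigma_2=p_2^2-2p_1^2-18p_0^2$. Explicitly,

$$
\begin{aligned}
\Sigma_0&=w^8+4w^7+14w^6+42w^5+129w^4+330w^3+585w^2+630w+315,\\
\Sigma_2&=w^8+4w^7+8w^6+6w^5-33w^4-174w^3-387w^2-450w-225 .
\end{aligned}
$$

The polynomial $\Sigma_0$ also occurs in the gravitational Casimir–Polder force [15].

Repeated integration by parts in Eq. (13) gives $V=\mathrm{Im}\,(e^{2iz}\Sigma_2/z^8)$ and

$$
U=\mathrm{Re}\Big[e^{2iz}\Big(\frac12+\frac2w+\frac6{w^2}+\frac{15}{w^3}+\frac{42}{w^4}+\frac{81}{w^5}+\frac{90}{w^6}+\frac{45}{w^7}\Big)\Big].
$$

Differentiating, $U'=-\mathrm{Im}\,(e^{2iz}\Sigma_0/z^8)$. Thus $\mathcal K_>$ equals the two integral terms of Eq. (12), which we call $\mathcal I$, plus a multiple of $\Phi(0)$.

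It remains to find the contribution of the origin. The strongest singularity of $\mathrm{Re}\,\Pi g$ is $r^{-5}$, so the $O(r^3)$ part of $\Phi$ is absolutely integrable against it. Only the Taylor coefficients shown in Eq. (2) can give contact terms. By dimensional analysis,

$$
\mathcal K=\mathcal I+c_0\Phi(0)+\frac{c_1\rho_0+c_2\mathcal E}{\sigma^2},
$$

with pure numbers $c_i$ independent of $\Phi$. Two limits fix them.

First, let $\Phi$ be constant over a region whose size tends to infinity. Then $\mathcal I\to0$, and Eq. (7) is the flat equation with $\sigma\to\sigma(1-2\Phi)$. Since $\mathrm{Im}\,(e_{ij}^*H_{ij})\propto\sigma$ at the origin, $c_0=-2$.

Second, let $\sigma\to0$ at fixed $\Phi$. Then $\mathcal I$ stays bounded, and the four-derivative term of $\Pi$ dominates Eq. (10):

$$
\sigma^2\mathcal K\to4\,e^*_{ij}e_{kl}\,\partial_i\partial_j\partial_k\partial_l\,\nabla^{-2}\Phi\,\big|_{r=0}.
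$$

The quartic part of $\nabla^{-2}\Phi$ is $(\pi\rho_0/30-\mathcal EP_2/14)\,r^4$. The operator $e^*_{ij}e_{kl}\partial_i\partial_j\partial_k\partial_l$ maps $r^4$ to $16$ and $r^4P_2$ to $-8$. Hence $c_1=32\pi/15$ and $c_2=16/7$.

In Eq. (10), the $c_0$ term turns $\gamma^4$ into $\gamma^2$. Adding $-4\Phi_\perp=-16\pi\rho_0/3-4\mathcal E$ to $c_1\rho_0+c_2\mathcal E$ gives $-16\pi\rho_0/5-12\mathcal E/7$. This establishes Eqs. (11) and (12).

### C. Closed forms

Measure $r$ in units of $a$ and $\Phi$ in units of $M_c/a$. Poisson's equation gives

$$
\begin{aligned}
\Phi_0^{100}&=e^{-2r}-\int_0^2e^{-tr}dt,\\
\Phi_0^{211}&=e^{-r}\Big(\frac34+\frac r4+\frac{r^2}{24}\Big)-\int_0^1e^{-tr}dt,\\
\Phi_2^{211}&=3\int_0^1t^2e^{-tr}dt-e^{-r}\Big(1+\frac r4+\frac{r^2}{24}\Big).
\end{aligned}
$$

Define $C=\int_0^\infty\Phi_0'\cos(2sr)\,dr$ and $N=2s\int_0^\infty\Phi_2\sin(2sr)\,dr$. With $b$ as in Eq. (16),

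$$
C_{100}=2Z-D,\qquad C_{211}=Z-\frac D3-\frac{D^2}{12}-\frac{D^3}{3},\qquad N_{211}=3b^2Z-1+\frac{7D}{12}+\frac{D^2}{12}+\frac{D^3}{3}.
$$

Write $\langle f\rangle_n=\int_0^1t^{2n}f(bt)\,dt$. Inserting Eq. (13) into Eq. (12) gives

$$
T=-2C-16\sum_{n=0}^3A_n\langle C\rangle_n-\frac47\Big[N+\sum_{n=0}^3B_n\langle N\rangle_n-\frac{216}{35}\int_b^\infty N(b')\frac{db'}{b'}\Big],
$$

where $A_n=(1,-3,3,-2)$ and $B_n=(-16,24,-\frac{168}5,\frac{80}7)$. The required integrals follow by parts:

$$
\langle D\rangle_n=R_n,\qquad \langle Z\rangle_n=\frac{Z+R_n}{2n+2},\qquad \langle D^{j+1}\rangle_n=\frac{D^j-(2n+1-2j)\langle D^j\rangle_n}{2j},
$$

$$
\int_b^\infty N_{211}(b')\frac{db'}{b'}=\frac13-b^2Z-\frac{5D}{24}-\frac{D^2}{12}.
$$

For the spherical state, $\langle C\rangle_n=(Z-nR_n)/(n+1)$, which gives $T_{100}$. For the dipolar state, the $C$ and $N$ terms give, respectively,

$$
-2Z+2D-\tfrac76D^2+\tfrac23D^3+8R_2-20R_3,\qquad
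-\tfrac17D+\tfrac13D^2-\tfrac4{21}D^3+4R_2-\tfrac{32}7R_3 .
$$

Their sum is $T_{211}$.

### D. Induced quadrupole at any separation

The static response of the cloud to a distant companion was computed in Ref. [16]. We need the response at finite frequency to a companion inside it. Use $a$ and $\mu\alpha^2$ as units of length and energy, so that the ground state is $e^{-r}/\sqrt\pi$ and the driving frequency is $\nu=2x^{-3/2}$.

The response kernel is symmetric. Hence $\eta\chi$ equals the ratio of induced to applied potential at $r=x$, when the cloud is driven by $r^2Y_{22}e^{-i\nu t}+\text{c.c.}$ Write the two sidebands as $r^2f_\pm Y_{22}/\sqrt\pi$. The Schrödinger and Poisson equations give

$$
rf_\pm''+6f_\pm'+(2-\kappa_\pm^2r)f_\pm=2re^{-r},\qquad \kappa_\pm^2=1\mp2\nu,
$$

$$
\chi=-\frac45\int_0^\infty re^{-r}(f_++f_-)\min(1,r^5/x^5)\,dr .
$$

We take $\kappa_\pm>0$ when real, and $\kappa_+=-i\sqrt{2\nu-1}$ otherwise, so that the solutions decay or are outgoing.

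Substitute $f_\pm=\pm e^{-r}/\nu+\int_1^{\kappa_\pm}F(t)\,e^{-tr}dt$, which is regular at $r=0$, and integrate by parts. The equation holds if $(t^2-\kappa_\pm^2)F'=(4t-2)F$ and $F(1)=2/\nu^2$. The terms $\pm e^{-r}/\nu$ cancel in the sum, leaving

$$
\chi=-\frac{2}{5\nu^4}\sum_{\kappa=\kappa_\pm}\int_1^\kappa(\kappa^2-t^2)^2\left[\frac{(\kappa+t)(\kappa-1)}{(\kappa-t)(\kappa+1)}\right]^{1/\kappa}W(1+t)\,dt .
\tag{D1}
$$

Here $W(p)=\int_0^\infty re^{-pr}\min(1,r^5/x^5)\,dr$ is elementary, the contour is straight, and the power equals one at $t=1$. For $0<\kappa_+<1/3$, the integral is defined by analytic continuation. Its poles at $1/\kappa_+=3,4,\dots$ are the bound-state resonances.

For $x\ll1$ we have $|\kappa|\simeq2x^{-3/4}$ and $W=p^{-2}+O(x^2)$. Each integral equals $\frac12\kappa^4-\frac83\kappa^3+O(\kappa^5x^2,\kappa^2\ln\kappa)$, so

$$
\mathrm{Re}\,\chi=-\tfrac25x^3\Big[1-\tfrac43x^{3/4}+O(x^{5/4})\Big].
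\tag{D2}
$$

The leading term reproduces $-16\pi\rho_0/(5\sigma^2)$ in Eq. (12) without assuming dust. For $x\to\infty$, $\chi=O(x^{-5})$.

### E. Scalar flux

Scalar emission by binaries inside a condensate was studied in Ref. [17]. We need its limit for $kr_p\ll1\ll ka$ at arbitrary $\mu/\sigma$. There the background is $\phi=\phi_0e^{-i\mu t}$, with $\rho_0=2\mu^2|\phi_0|^2$.

In Lorenz gauge, $(\Box-\mu^2)\delta\phi=-\mu^2h_{tt}\phi$, and $h_{tt}$ has amplitude $Qe_{ij}\partial_i\partial_j(e^{i\sigma r}/r)$. The upper sideband is

$$
\delta\phi_+=\frac{\mu\phi_0}{4\sigma}\,Q\,e_{ij}\partial_i\partial_j\,\frac{e^{ik_+r}-e^{i\sigma r}}{r}.
$$

The second term is tied to the background and vanishes outside the cloud. The first is a free wave. Using $\oint|e_{ij}n_in_j|^2=8\pi/15$, it carries $\pi\rho_0k_+^5Q^2/(30\sigma^2)$ quanta per unit time, each costing the orbit an energy $\sigma$.

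Dividing this power by $\sigma^6Q^2/10$ gives $(\pi\rho_0/3\sigma^2)(k_+/\sigma)^5$. For $\sigma>2\mu$, the lower sideband adds the same expression with $k_-$. This is Eq. (20). Its relative error is $O(\varepsilon,x^{1/2})$, since $(k_+r_p)^2=4(v^2+x^{1/2})$.

### F. Checks

*Tail.* The 1.5 post-Newtonian tail multiplies the flux by $1+2\pi\sigma M_{\rm tot}$ [18]. In Eq. (16), only $Z$ has a part odd in $b$, namely $-\pi b/2$. For both states it gives $\Delta\supset2\pi s\,\eta\alpha^2=2\pi\sigma M_c$, as required.

*Density coefficient.* In a homogeneous, isotropic universe, the GW power of a comoving quadrupole is proportional to the tensor-mode spectral density of $\delta R_{\hat0\hat\imath\hat0\hat\jmath}$. At first order in curvature, its correction has the form $(A\rho+Bp)/\sigma^2$, with $p$ the pressure. Two exact backgrounds fix $A$ and $B$.

In de Sitter space with Hubble rate $\mathsf H$, the tidal modes are proportional to $k^{3/2}\zeta^3e^{-ik\zeta}$ in conformal time $\zeta$. Their correlator along the worldline is proportional to $\sinh^{-6}(\mathsf H\tau/2)$, with spectral density $\sigma(\sigma^2+\mathsf H^2)(\sigma^2+4\mathsf H^2)$. Since $\mathsf H^2=8\pi\rho/3$ and $p=-\rho$, we get $A-B=40\pi/3$.

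In the Einstein static universe of curvature $K=8\pi\rho/3$, the modes have $\sigma^2=(n^2-1)K$ and degeneracy $2(n^2-4)$. Their density is multiplied by $1-7K/(2\sigma^2)$. Since $p=-\rho/3$, we get $A-B/3=-28\pi/3$.

Together these give $A=-62\pi/3$, in agreement with Eq. (17).

*Tidal coefficient.* We evaluate Eq. (10) in Fourier space, where no separate contact terms arise. Take $\sigma=1$ and $\Phi=r_3^2/2$, so that $\rho_0=1/(4\pi)$, $\mathcal E=-1/3$ and $\Phi_\perp=0$. Let $X=\Pi e$, $y=k^2$ and $d=y-1-i0$. After one integration by parts,

$$
\mathcal K=-20\pi\,\mathrm{Im}\int\frac{d^3k}{(2\pi)^3}\Big[\frac{|\partial X/\partial k_3|^2}{d^2}+\frac{2|X|^2}{d^3}-\frac{8k_3^2|X|^2}{d^4}\Big].
$$

The angular averages of $|\partial X/\partial k_3|^2$, $|X|^2$ and $k_3^2|X|^2$ are

$$
\tfrac23y-\tfrac4{15}y^2+\tfrac8{105}y^3,\qquad
1-\tfrac43y+\tfrac9{10}y^2-\tfrac15y^3+\tfrac1{30}y^4,\qquad
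\tfrac13y-\tfrac4{15}y^2+\tfrac16y^3-\tfrac1{35}y^4+\tfrac1{210}y^5 .
$$

The integral of $y^j/d^{\,n+1}$ has imaginary part $\binom{j+1/2}{n}/(4\pi)$. Hence $\mathcal K=-5\big(\frac35+\frac9{10}-\frac{17}{15}\big)=-\frac{11}{6}$. Equation (17) predicts $-\frac{31}{6}+\frac{10}{3}=-\frac{11}{6}$.

*Redshift and frame dragging.* The frequency $\omega$ of the 211 level contains the terms $-\mu\alpha^2/8$ and $\mu\alpha^5J/(12M^2)$, where $J$ is the angular momentum of the primary [19]. For a cloud of $M_c/\mu$ quanta, the energy $M_c\omega/\mu$ has leading derivatives $-\eta\alpha^2/4$ with respect to $M$ and $\eta\alpha^5/(12M)$ with respect to $J$. These are $\gamma-1$ and $\omega_c$, as the relation between the Killing vectors requires.
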